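# Magnetic confinement for the 3D Robin Laplacian at all field strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Laplacian with magnetic field $\beta\mathbf B$ and attractive Robin parameter $\gamma$ in a smooth bounded domain of $\mathbb R^3$. We compute its low-lying eigenvalues up to the optimal remainder $\mathcal O((\gamma+\beta)^{1/2})$, uniformly in both parameters and without non-degeneracy assumptions. The formula holds for every smooth field when $\beta=\mathcal O(\gamma^2)$. It holds for all $(\gamma,\beta)$ unless $\mathbf B$ is normal to the boundary at every boundary minimum of $|\mathbf B|$. It contains a Montgomery energy with a Stark term, and it reveals a second critical regime, $\beta\sim\gamma^{3/2}$.

## 1. Introduction

### 1.1. The operator

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary $\Gamma$, outward normal $\mathbf n$ and mean curvature $\kappa$ (equal to $1$ for the unit ball). Fix $\mathbf A\in C^\infty(\overline\Omega;\mathbb R^3)$, and put $\mathbf B=\operatorname{curl}\mathbf A$, $B_{\mathbf n}=\mathbf B\cdot\mathbf n$ and $D=-i\nabla$. For $\gamma,\beta\ge0$, let $\lambda_n$ be the $n$-th eigenvalue of the form
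$$\mathcal Q(u)=\int_\Omega|(D+\beta\mathbf A)u|^2\,dx-\gamma\int_\Gamma|u|^2\,ds,\qquad u\in H^1(\Omega).$$
Let $\lambda_n^{\rm Dir}$ be the $n$-th eigenvalue of its restriction to $H^1_0(\Omega)$. Our large parameter is
$$\Lambda=\gamma+\beta .$$

### 1.2. Known asymptotics

For $\beta=0$, Pankrashkin and Popoff [18] showed that $\lambda_n=-\gamma^2-2\gamma\max\kappa+\mathcal O(\gamma^{2/3})$. They also found a third term $c_n\gamma^{1/2}$, $c_n>0$, when the maximum is unique and non-degenerate.

For $\gamma=0$, the leading term is determined in [15, 2]. A second term of order $\beta^{2/3}$ was found under generic assumptions by Helffer and Morame [10] for uniform fields, and by Helffer and Kachmar [7] for fields of constant intensity. Finer expansions at non-degenerate wells are given in [11, 1].

Helffer, Kachmar and Raymond [8] let both parameters grow. Their main theorem states that, for $\beta=\gamma^\sigma$ with $0<\sigma<2$,
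$$\lambda_1=-\gamma^2+\min_\Gamma\big(\beta|B_{\mathbf n}|-2\gamma\kappa\big)+o(\gamma^\sigma).\tag{1.1}$$
(For $\sigma\le\frac12$, the non-magnetic error recalled above has to be added.) For $\sigma=1$ they go further in two cases: a non-degenerate minimum at which $B_{\mathbf n}\neq0$, and the ball in a uniform field. Bounded fields in the ball are studied further in [16], and planar domains in [12, 13, 5, 6]. We know of no improvement of (1.1) for general domains.

The flux of $\mathbf B$ through $\Gamma$ is zero, so the set
$$Z=\{x\in\Gamma: B_{\mathbf n}(x)=0\}$$
is never empty. For $\sigma>1$, formula (1.1) therefore reduces to $\lambda_1=-\gamma^2+o(\gamma^\sigma)$, and the second term is left open.

### 1.3. Model energies

For $\mathbf b=(\omega,b)\in\mathbb R^2\times\mathbb R$, let $e(\gamma,\mathbf b)$ be the bottom of the spectrum of the half-space form
$$\int_{\mathbb R^2\times\mathbb R_+}\Big(|\partial_tu|^2+|(D_y+(0,by_1)-t\omega)u|^2\Big)dy\,dt-\gamma\int_{\mathbb R^2}|u(y,0)|^2dy .$$
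It depends only on $\gamma$ and on the intensities $|\omega|$ and $|b|$ of the tangential and normal fields.

Let $\mu(\xi)$ be the lowest eigenvalue of
$$H(\xi)=D_t^2+(\xi-wt)^2\ \text{ on }\mathbb R_+,\qquad u'(0)=-\gamma u(0).$$
For $w>0$, the function $\mu$ has a unique minimum $\xi_0$. This minimum is non-degenerate, and $\mu$ is monotone on either side of it [12], [6, Prop. 1.1]. For $w=0<\gamma$ we have $\mu=\xi^2-\gamma^2$. We set
$$\Theta(\gamma,w)=\mu(\xi_0),\qquad m(\gamma,w)=\tfrac12\mu''(\xi_0),\qquad\Theta(0,0)=0.$$
Thus $e(\gamma,(\omega,0))=\Theta(\gamma,|\omega|)$.

We also add a Stark term to the Montgomery operator [17]:
$$\nu(a)=\inf_{\zeta\in\mathbb R}\ \inf\operatorname{sp}\Big(D_s^2+\big(\zeta+\tfrac{s^2}2\big)^2-as\Big)\quad(|a|\le1),\qquad \nu(a)=0\quad(|a|>1).$$
Then $\nu_0=\nu(0)>0$ is Montgomery's constant. We shall see that $\nu$ is even, continuous, and positive on $(-1,1)$.

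For $x\in\Gamma$, let $E(x)$ be the value of $e(\gamma,\mathbf b)$ for $|\omega|=\beta|\mathbf B\times\mathbf n|$ and $b=\beta B_{\mathbf n}$. Put
$$W=E-2\gamma\kappa,\qquad V=\Theta(\gamma,\beta|\mathbf B\times\mathbf n|)-2\gamma\kappa .$$
These two functions agree on $Z$. At $x\in Z$ we measure tangent vectors by $|\xi|_x^2=m\,\xi_\perp^2+\xi_\parallel^2$. Here $\xi_\parallel$ is the component along $\mathbf B(x)$, and $m=m(\gamma,\beta|\mathbf B(x)|)$. With $\nabla$ the gradient on $\Gamma$, define
$$\mathsf p=\sqrt m\,\beta\,|\nabla B_{\mathbf n}|_x,\qquad \mathsf r=|\nabla V|_x,\qquad\Psi(x)=\mathsf p^{2/3}\,\nu(\mathsf r/\mathsf p),$$
and $\Psi(x)=0$ if $\mathsf p=0$. The effective energy is
$$\mathcal E=\min\Big\{\min_{Z}(V+\Psi),\ \min_{\operatorname{dist}(x,Z)\ge\Lambda^{-1/4}}W(x)\Big\},\tag{1.2}$$
where the distance is measured in $\Gamma$ and $\min\emptyset=+\infty$.

### 1.4. Uniform magnetic confinement

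The first result needs no assumption.

**Theorem 1.1.** *For every $n\geq1$, uniformly for $\gamma,\beta\ge0$ with $\Lambda\ge1$,*
$$\lambda_n=\min\Big\{\min_\Gamma W,\ \beta\min_{\overline\Omega}|\mathbf B|\Big\}+\mathcal O(\Lambda^{2/3}).$$

Our main result identifies the term of order $\Lambda^{2/3}$.

**Theorem 1.2.** *Assume one of the following:*

*(a) $\beta\le C_*\gamma^2$, for an arbitrary fixed $C_*$;*

*(b) the restriction of $|\mathbf B|$ to $\Gamma$ attains its minimum at some point where $\mathbf B\times\mathbf n\ne0$.*

*Then for every $n\geq1$, uniformly for $\gamma,\beta\ge0$ with $\Lambda\ge1$,*
$$\lambda_n=\min\{\mathcal E,\lambda_n^{\rm Dir}\}+\mathcal O(\Lambda^{1/2}).$$
*If $\mathbf B$ does not vanish in $\overline\Omega$, then $\lambda_n^{\rm Dir}$ may be replaced by $\beta\min_{\overline\Omega}|\mathbf B|$.*

**Remark 1.3.** No regularity of $Z$ is assumed. Condition (b) holds for every non-zero field of constant intensity. If $\beta=o(\gamma^2)$, then $\mathcal E<0<\lambda_n^{\rm Dir}$, so $\lambda_n=\mathcal E+\mathcal O(\Lambda^{1/2})$ for every field.

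The remainder cannot be replaced by $o(\Lambda^{1/2})$ along any curve $\beta=\gamma^\sigma$, $0<\sigma\le2$. When neither (a) nor (b) holds, the conclusion can fail, and we only claim Theorem 1.1. Both facts are proved in Appendix A.2.

In the range of (1.1) we obtain explicit formulas.

**Corollary 1.4.** *Let $\beta=\gamma^\sigma$ and $\gamma\to+\infty$.*

*(i) If $0<\sigma<1$, then (1.1) holds for $\lambda_n$ with remainder $\mathcal O(\gamma^{1/2}+\gamma^{2\sigma/3})$.*

*(ii) If $\sigma=1$ and $S$ is the set of minimizers of $|B_{\mathbf n}|-2\kappa$, then*
$$\lambda_n=-\gamma^2+\gamma\min_\Gamma(|B_{\mathbf n}|-2\kappa)+\gamma^{2/3}\min_S|\nabla B_{\mathbf n}|^{2/3}\,\nu\Big(\frac{2|\nabla\kappa|}{|\nabla B_{\mathbf n}|}\Big)+o(\gamma^{2/3}).$$

*(iii) If $1<\sigma<\frac32$, then $\lambda_n=-\gamma^2-2\gamma\max_Z\kappa+o(\gamma)$.*

*(iv) If $\sigma=\frac32$, then*
$$\lambda_n=-\gamma^2+\gamma\min_Z\Big(\tfrac14|\mathbf B|^2+\nu_0|\nabla B_{\mathbf n}|^{2/3}-2\kappa\Big)+o(\gamma).$$

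*(v) If $\frac32<\sigma<2$, then $\lambda_n=-\gamma^2+\frac14\gamma^{2\sigma-2}\min_Z|\mathbf B|^2+o(\gamma^{2\sigma-2})$.*

Part (ii) proves, for every domain and every field, the expansion anticipated for generic domains in [8, Remark 1.7]. The constant $\nu_0$ has to be modified when $\nabla\kappa\ne0$ at the minimum.

For the ball, a single formula covers all parameters.

**Theorem 1.5.** *If $\Omega$ is the unit ball and $\mathbf B=(0,0,1)$, then uniformly for $\Lambda\ge1$,*
$$\lambda_n=\Theta(\gamma,\beta)-2\gamma+\nu_0\,m(\gamma,\beta)^{1/3}\beta^{2/3}+\mathcal O(\Lambda^{1/2}).$$

For $\beta=b\gamma$ this sharpens [8, Theorem 1.6], where $b^{4/3}$ should read $b^{2/3}$.

### 1.5. Structure of the paper

Section 2 contains an averaging formula and the proof of Theorem 1.1. Section 3 studies the model operators. Section 4 reduces $\mathcal Q$ locally to a form with polynomial coefficients and estimates that form. Theorem 1.2 and Corollary 1.4 follow in Section 5. The appendix treats the ball and the sharpness statements.

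We may assume throughout that $\Lambda$ is large. The letters $c,C$ denote positive constants independent of $\gamma$ and $\beta$. We write $(q-\lambda)(u)$ for $q(u)-\lambda\|u\|^2$.

## 2. Proof of Theorem 1.1

### 2.1. An averaging formula

Let $\chi_j$ be real functions with $\sum\chi_j^2=1$. Let $\mathbf a_j$ be vector potentials and $\mathbf a=\sum\chi_j^2\mathbf a_j$. Then, pointwise,
$$\sum_j|(D+\mathbf a_j)(\chi_ju)|^2=|(D+\mathbf a)u|^2+\sum_j\big(\chi_j^2|\mathbf a_j-\mathbf a|^2+|\nabla\chi_j|^2\big)|u|^2.\tag{2.1}$$
Indeed, the cross terms cancel because $\sum\chi_j^2(\mathbf a_j-\mathbf a)=\sum\chi_j\nabla\chi_j=0$. For equal $\mathbf a_j$ this is the IMS formula.

Given an $\mathbb R^d$-valued function $\mathbf h$ with $|\mathbf h|\le k$, set $\chi_{i,\pm}^2=\frac1{2d}\big(1\pm\frac{h_i}{2k}\big)$ and $\mathbf k_{i,\pm}=\pm2dk\,\mathbf e_i$. Then
$$\sum\chi_j^2=1,\qquad\sum\chi_j^2\mathbf k_j=\mathbf h,\qquad|\nabla\chi_j|\le C|\nabla\mathbf h|/k.\tag{2.2}$$
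If also $|\nabla\mathbf h|\le k^2$, the functions $u_j=e^{i\mathbf k_j\cdot x}\chi_ju$ satisfy
$$\sum|u_j|^2=|u|^2,\qquad\sum|(D+\mathbf a)u_j|^2=|(D+\mathbf a+\mathbf h)u|^2+\mathcal O(k^2)|u|^2.\tag{2.3}$$
Removing $\mathbf h$ thus costs $\mathcal O(k^2)$, whatever the energy of $u$. This is an elementary relative of the Lipschitz estimates for spectral edges in [4].

**Lemma 2.1.** *The function $e$ is continuous and non-increasing in $\gamma$, and $e(r\gamma,r^2\mathbf b)=r^2e(\gamma,\mathbf b)$. Moreover*
$$|e(\gamma,\mathbf b)-e(\gamma,\mathbf b')|\le|\mathbf b-\mathbf b'|,\qquad-\gamma^2\le e(\gamma,\mathbf b)\le|\mathbf b|-\gamma^2.$$

*Proof.* We use Lieb's product argument [14]. Let $\Phi\in C_c^\infty(\mathbb R^3)$ be a real, even, normalized near-minimizer for the difference of the two fields, in the symmetric gauge. Let $\Phi_z$ be its magnetic translates. Integrate the energy of $u\Phi_z$ over $z\in\mathbb R^3$. The cross term vanishes by parity, so the energies of $u$ and $\Phi$ add. This gives the Lipschitz bound.

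The other claims follow from $e(\gamma,0)=-\gamma^2$, the diamagnetic inequality, scaling, and the affine dependence of the form on $\gamma$. ∎

### 2.2. Local boundary coordinates

Near $z\in\Gamma$ we use geodesic normal coordinates $y$ on $\Gamma$ and $t=\operatorname{dist}(\cdot,\Gamma)$. The metric is $dt^2+G(y,t)$ and the volume element is $j\,dy\,dt$, where
$$G=I+\mathcal O(t+|y|^2),\qquad j=1+\mathcal O(t+|y|^2),\qquad\partial_t\log j=-2\kappa(y)+\mathcal O(t).$$
Let $(\tilde A,\tilde A_t)$ be the components of $\mathbf A$. For $u$ supported in the chart, an integration by parts in $t$ gives
$$(\mathcal Q+\gamma^2)(u)=\int\Big(|(\partial_t+i\beta\tilde A_t+\gamma)u|^2+|(D_y+\beta\tilde A)u|_{G^{-1}}^2+\gamma\,\partial_t\log j\,|u|^2\Big)j\,dy\,dt.\tag{2.4}$$

### 2.3. Lower and upper bounds

Let $r=\Lambda^{-1/3}$. On a ball of radius $r$, the potential $\beta\mathbf A$ differs from its affine part by a term to which (2.3) applies with $k=C/r$. Hence the Dirichlet energy of an interior ball of radius $r$ centered at $x$ is $\beta|\mathbf B(x)|+\mathcal O(r^{-2})$.

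Now take functions supported in $\{|(y,t)|<r\}$ near $z\in\Gamma$. By (2.3) and (2.4), their lowest energy is
$$(1+\mathcal O(r))\big(e_r+\gamma^2+\mathcal O(r^{-2})\big)-\gamma^2-2\gamma\kappa(z)+\mathcal O(\gamma r).\tag{2.5}$$
Here $e_r\ge E(z)$ is the energy of the half-space model on the same half-ball. Since $0\le E+\gamma^2\le C\beta$, the IMS formula yields
$$\mathcal Q(v)\ge\big(\min\{\inf W,\ \beta\inf|\mathbf B|\}-C\Lambda^{2/3}\big)\|v\|^2,\tag{2.6}$$
where the infima are taken within distance $Cr$ of $\operatorname{supp}v$. If $v\in H^1_0(\Omega)$, the term $\inf W$ can be omitted. This proves the lower bound.

The IMS formula in the half-space gives $E(z)\ge\min\{e_r,\beta|\mathbf B(z)|\}-Cr^{-2}$.

- If the minimum is $e_r$, then (2.5) is at most $W(z)+Cr^{-2}$.
- Otherwise Lemma 2.1 forces $\gamma^2\le Cr^{-2}$, and so $\beta|\mathbf B(z)|\le W(z)+Cr^{-2}$.

The functions $W$ and $\beta|\mathbf B|$ are $C\Lambda$-Lipschitz. Taking $n$ disjoint balls near an optimal point proves the upper bound. ∎

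## 3. Effective operators

In this section the Robin parameter is called $g$. The pair $(g,\mathbf b)$ ranges over a compact subset $\mathcal C$ of the relatively open set $\{e(g,\mathbf b)<|\mathbf b|\}$, and all constants are uniform on $\mathcal C$. Since $e(0,(0,b))=|b|$, we have $(g,\omega)\ne0$ on $\mathcal C$.

### 3.1. The transverse operator

Let $w=|\omega|$ and let $\phi$ be the positive normalized ground state of $H(\xi_0)$. Let $\pi$ be the projection onto $\phi$, and $\pi^\perp=1-\pi$. Let $R_0$ be the reduced resolvent of $H(\xi_0)$ at $\Theta$. Conjugation by $\langle\epsilon t\rangle^k$, with $\epsilon$ small, shows that $\phi$ decreases rapidly and that $R_0$ is bounded on each space $\langle t\rangle^{-k}L^2$.

The quantities $\mu$, $\xi_0$ and $\phi$ are smooth in the parameters, also across $w=0$. To see this, scale to $g=1$. For small $(\xi,w)$, the operator $H(\xi)\geq D_t^2$ has exactly one negative eigenvalue. Its resolvent on a circle around $-1$ is uniformly bounded on the weighted spaces. By the resolvent identity, the Riesz projection of $e^{-t}$ is smooth in $(\xi,w)$, and
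$$\mu=-1+\xi^2-\xi w+\tfrac12w^2+\mathcal O(\xi^4+w^4).$$
For $\xi$ away from $0$ and $w$ small, $\mu$ stays away from $-1$. Therefore $\Theta$ and $m$ are smooth and even in $w$, and $\xi_0=t_0w$ with $t_0$ smooth and even. Moreover
$$\Theta(1,w)=-1+\tfrac14w^2+\mathcal O(w^4),\qquad m(1,w)=1+\mathcal O(w^2).\tag{3.1}$$
In particular, the matrix $M=I+(m-1)\,\omega\otimes\omega/|\omega|^2$ is smooth in $\omega$. We write $|\xi|_M^2=\xi\cdot M\xi$. This is the norm of Section 1.3, because $\omega$ is orthogonal to the tangential field.

With $\mathsf v=\xi_0-wt$, perturbation theory in $\xi$ gives
$$\langle\mathsf v\phi,\phi\rangle=0,\qquad m=1-4\langle R_0\mathsf v\phi,\mathsf v\phi\rangle.\tag{3.2}$$

We claim that $H(\xi_0+\xi)-\Theta\ge c(\pi^\perp+\xi^2\pi)$ for all $\xi$. For small $\xi$, use the spectral gap, the bound $\mu(\xi_0+\xi)-\Theta\ge c\xi^2$, and the fact that the ground state projection is $\pi+\mathcal O(\xi)$. For the other $\xi$, use $H(\xi_0+\xi)-\Theta\ge c$ together with
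$$|\xi\langle u,\phi\rangle|\le\|(\xi+\mathsf v)u\|+C\|u\|,\qquad(\xi+\mathsf v)^2\le H(\xi_0+\xi)+g^2.$$

Interpolate with a cutoff between $\mu(\xi_0+\xi)-\Theta$ near $0$ and $c\xi^2$ elsewhere. This gives a function $F$ with $H(\xi_0+\xi)-\Theta\ge F(\xi)\pi$. The quotient $F(\xi)/\xi^2$ is smooth, positive, equal to $m$ at $0$, and constant outside a compact interval.

Let $\Pi=(\Pi_1,\Pi_2)$ be magnetic momenta independent of $t$, written in a frame where $\omega=w\mathbf e_1$. The spectral theorem for $\Pi_1$ gives, for $0\le\epsilon\le1$,
$$D_t^2+|\Pi+(t_0-t)\omega|^2-\Theta\ \ge\ (1-\epsilon)\big(F(\Pi_1)+\Pi_2^2\big)\pi+c\epsilon\,\pi^\perp.\tag{3.3}$$

### 3.2. The half-space operator

For $b>0$, all Fourier fibers of the half-space operator are unitarily equivalent to
$$\mathcal K=D_t^2+|J|^2\quad\text{on }\mathbb R_x\times\mathbb R_+,\qquad J=(D_x,bx)+(t_0-t)\omega,$$
with the Robin condition. Put $X=\sqrt b\,x$ and
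$$\|v\|_k=\big\|\langle X\rangle^k\langle t\rangle^k(|v|+|\partial_tv|+|Jv|)\big\|.$$
The next lemma is a uniform Robin version of the small-angle expansions in [10, 3].

**Lemma 3.1.** *The number $e$ is a simple eigenvalue of $\mathcal K$, and the rest of the spectrum lies above $e+cb$. We have*
$$e=\Theta+\sqrt m\,b+\mathcal O(b^2).\tag{3.4}$$
*A normalized ground state satisfies $\psi=\psi_0+\sqrt b\,\psi_1+\mathcal O(b)$ in every norm $\|\cdot\|_k$. Here $\psi_0$ and $\psi_1$ are bounded in these norms, $\psi_0=f_0(x)\phi(t)$ with $f_0$ even, and $\psi_1$ is odd in $x$.*

*Proof.* On functions vanishing near $t=0$ we have $\mathcal K\ge|\mathbf b|\ge e+c$. For bounded $t$, $J_2^2\to\infty$ as $|bx|\to\infty$. By the IMS formula, $\mathcal K\ge e+c/2$ on functions supported where $|(bx,t)|$ is large. So $e$ is a discrete eigenvalue. Eigenfunctions with eigenvalue below $e+c/4$ obey uniform Agmon estimates in $(bx,t)$, and in particular $\|\psi\|_k\le C_kb^{-k/2}$.

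A metaplectic rotation makes $\omega_1=0$. Then $\mathcal K$ is a real Schrödinger operator, so $e$ is simple. For $b$ bounded below, compactness and the Agmon estimates make the gap uniform, and there is nothing more to prove.

Let $b$ be small. By (3.3) with $\epsilon=\frac1{10}$ and the harmonic approximation for $F(\xi)+b^2D_\xi^2$, the second min-max value of $\mathcal K$ is at least $\Theta+2\sqrt m\,b$. With $\mathbf X=(D_X,X)$, write
$$\mathcal K-\Theta=K_0+\sqrt b\,K_1+bK_2,$$
where $K_0=H(\xi_0)-\Theta$, $K_1=2(t_0-t)\,\omega\cdot\mathbf X$ and $K_2=|\mathbf X|^2$. By (3.2),
$$\pi K_1\pi=0,\qquad\pi(K_2-K_1R_0K_1)\pi=(\mathbf X\cdot M\mathbf X)\,\pi .$$
This harmonic oscillator has the simple lowest eigenvalue $\sqrt m$, with a centered Gaussian as eigenfunction.

We can therefore solve the eigenvalue equation in formal powers of $\sqrt b$. At order $j$, the operator $R_0$ determines $\pi^\perp\psi_j$. At order $j+2$, the Fredholm alternative for the oscillator determines $\pi\psi_j$ and the next coefficient of the eigenvalue. All $\psi_j$ decrease rapidly. Since $K_1$ is odd in $X$ while $K_0$ and $K_2$ are even, $\psi_j$ has parity $(-1)^j$, and odd powers of $\sqrt b$ do not occur in the eigenvalue.

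By the bound on the second min-max value, the truncated series approximate $e$ and $\psi$ to any order in $b$, the latter in $\|\cdot\|_0$. The inequality $\|v\|_k^2\le\|v\|_0\|v\|_{2k}$ extends this to every $k$. ∎

Parity and (3.2) now give
$$|\langle X\psi,\psi\rangle|+|\langle Xt\psi,J\psi\rangle|+\|\pi X^2J_2\psi\|\le C\sqrt b,\qquad|\langle X^2\psi,J_2\psi\rangle|\le Cb.\tag{3.5}$$

### 3.3. A planar operator with affine field

Let $\Pi=D+A$ on $\mathbb R^2$, where $b=\operatorname{curl}A$ is an affine function. Write $\nabla b=(p_1,p_2)$ and $p=|\nabla b|$. Let $\eta>0$ and $L=\eta^{-1/2}$. Constants below may depend on a fixed number $K$.

With $Q_0=\Pi_1-i\Pi_2$ we have $|\Pi|^2=Q_0^*Q_0+b=Q_0Q_0^*-b$. For $p>0$ and $|a|\le1$, scaling and a Fourier transform give
$$\inf\operatorname{sp}(|\Pi|^2-ab)=p^{2/3}\nu(a)\ge0.$$

*Approximate zero modes.* Suppose $b\ge-K\eta$ on a disc of radius $L/K$. Choose Cartesian coordinates $(s,\tau)$ centered in the disc, with $b=b(s)$. Use the gauge $A=(0,\Phi')$, where $\Phi''=b$ and $\Phi(0)=\Phi'(0)=0$. Then $Q_0e^{-\Phi}=0$.

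Up to a bounded factor, $e^{-\Phi}$ is non-increasing away from $s=0$. So a cutoff $\chi$ at scale $L$, equal to $1$ near the center, retains a fixed fraction of its mass in the disc. The normalized function $f=c\chi e^{-\Phi}$ satisfies
$$\|Q_0f\|\le C\eta^{1/2},\qquad\|Q_0^*Q_0f\|\le C(\eta+\sup|b|),\tag{3.6}$$
the supremum being taken over the disc.

Apply this with $b=s$, $\eta=(1-a)^{2/3}$ and a disc in $\{0<s<2L\}$. We get $\nu(a)\le C(1-a)^{2/3}$. On $[-1,1]$ the function $\nu$ is even and concave, and $\nu(\pm1)=0$. Hence it is positive on $(-1,1)$, non-increasing on $\mathbb R_+$, and $\frac23$-Hölder. It follows that
$$(\mathsf p,\mathsf r)\mapsto\mathsf p^{2/3}\nu(\mathsf r/\mathsf p)\ \text{ is uniformly $\tfrac23$-Hölder on }[0,\infty)^2.\tag{3.7}$$

Call a disc $\mathcal D$ *adapted to $a$* if $|b|\le K\eta^{1/2}$ on $\mathcal D$ and one of the following holds:

- $|a|=1$, the radius is at least $L/K$, and $ab\ge-K\eta$ on $\mathcal D$;
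- $b$ vanishes at the center, and the radius is at least $K_0L$.

Here $K_0$ is a large constant, independent of $K$. We put
$$N(u)=\|\Pi_1^2u\|+\|\Pi_2\Pi_1u\|+\|bu\|.$$

The next proposition shows that the cubic term of the band function contributes only $\mathcal O(\eta)$, uniformly up to $|a|=1$.

**Proposition 3.2.** *Let $p\le K\eta\le1$ and $|a|\le1$.*

*(i) Let $\varphi(\xi)=\xi\theta(\xi)$, where $\theta$ is smooth, positive, constant outside a compact interval, and $\theta(0)=1$. There are constants $C_0,C$ such that*
$$S:=\varphi(\Pi_1)^2+\Pi_2^2-ab+C_0b^2\ \ge\ p^{2/3}\nu(a)-C\eta.$$

*(ii) Every disc adapted to $a$ supports a normalized smooth function $f$ with*
$$\langle(|\Pi|^2-ab)f,f\rangle\le p^{2/3}\nu(a)+C\eta,\qquad\|\Pi f\|^2+N(f)\le C\eta^{1/2},\qquad|\langle\Pi_1^3f,f\rangle|\le C\eta.$$

*Proof.* By a reflection we may assume $a\ge0$. Put $\alpha=1-a$ and $\delta=(\alpha p)^{2/3}$, so that $p^{2/3}\nu(a)\le C\delta$. Use a polynomial gauge with $A_1=0$. Functions of $\xi$ stand for functions of $\Pi_1$. We write $Y\circ Y'=\frac12(YY'+Y'Y)$, and $\langle Y\rangle=\langle Yu,u\rangle$ for a normalized Schwartz function $u$.

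*Step 1: commutators.* Since $b$ is affine, we have exactly
$$[k,b]=-ip_1k',\qquad i[k,\Pi_2]=b\circ k'.$$
Let $Q=\varphi-i\Pi_2$. Then $\varphi^2+\Pi_2^2=Q^*Q+b\circ\varphi'$. For symmetric $Y$,
$$\operatorname{Re}\langle\varphi u,Yu\rangle=\operatorname{Re}\langle Qu,Yu\rangle+\tfrac12\langle i[Y,\Pi_2]\rangle.\tag{3.8}$$
Let $k$ be smooth, constant at infinity, and such that $k(0)=0$. Take $Y=b\circ k_1$ with $k_1=k/\varphi$. The left side of (3.8) is then $\langle b\circ k\rangle$, and $i[Y,\Pi_2]=b\circ(b\circ k_1')-p_2k_1$. Hence
$$|\langle b\circ k\rangle|\le C\big((\|bu\|+p)\|Qu\|+\|bu\|^2+p\big).\tag{3.9}$$
Apply this with $k=\varphi'-1$, and again with $(\Pi_2,b)$ replaced by $(-\Pi_2,-b)$. For $C_0$ large we obtain
$$S\ge\tfrac12Q^*Q+\alpha b-Cp,\qquad S\ge-(1+a)b-Cp,\qquad S\ge\tfrac14Q^*Q-Cp.\tag{3.10}$$
The third inequality follows from a convex combination of the first two. It proves (i) when $\delta\le\eta$.

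*Step 2: a priori bounds.* Let $\delta\ge\eta$ and put $b_1=\delta/\alpha=p\delta^{-1/2}$. Then $\delta\le b_1\le pL\le K\eta^{1/2}$. We claim that
$$\|Su\|\le C\delta\quad\Longrightarrow\quad\|Qu\|^2\le C\delta,\qquad\|\Pi u\|^2+N(u)\le Cb_1.\tag{3.11}$$
The first bound follows from (3.10).

Let $G$ be either of the functions $(\sqrt{b_\pm}-\sqrt{b_1})_+$. Then $|\nabla G|^2\le p^2/b_1=\alpha b_1^2$. The function $\varphi^2$ is a multiple of $\xi^2$ plus an element of $C_c^\infty$, so the double commutator of $S$ with $G$ is $\mathcal O(\|\nabla G\|_\infty^2)$. Therefore
$$\langle SGu,Gu\rangle\le\operatorname{Re}\langle Su,G^2u\rangle+C\alpha b_1^2.$$
With (3.10), this gives $\alpha\langle|b|G^2\rangle\le C\delta\|bu\|+C\alpha b_1^2$. Where $|b|\ge4b_1$, we have $|b|\le4G^2$ for one choice of sign. Thus $\|bu\|^2\le Cb_1\|bu\|+Cb_1^2$. So $\|bu\|\le Cb_1$, and then $\|\Pi u\|^2\le Cb_1$.

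Finally, pair $Su$ with $\Pi_1^2u$. We use $\varphi^2\ge c\xi^2$ and
$$\operatorname{Re}\langle\Pi_2^2u,\Pi_1^2u\rangle=\|\Pi_2\Pi_1u\|^2-\|bu\|^2-p_1\langle\Pi_2\rangle,\qquad\operatorname{Re}\langle b^2u,\Pi_1^2u\rangle\ge-p^2.\tag{3.12}$$
Since $p\le b_1^{3/2}$, this yields $N(u)\le Cb_1$ and proves (3.11).

If $\varphi(\xi)=\xi$, we may take $C_0=0$ and drop the terms $Cp$ in (3.10). The constants in (3.11) are then absolute.

*Step 3: proof of (i).* We may assume $\delta\ge\eta$ and $\inf\operatorname{sp}S\le p^{2/3}\nu(a)$. Up to a bounded term, $S$ is a magnetic Schrödinger operator with polynomial coefficients and potential at least $-C\langle y\rangle$. So it is essentially self-adjoint on the Schwartz class. Choose $u$ with $\|(S-\inf\operatorname{sp}S)u\|\le\eta$. Then (3.11) applies.

Use (3.8) with $Y=k=(\xi^2-\varphi^2)/\varphi=\mathcal O(\xi^2)$, and then (3.9) for $k'$. We find
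$$\big|\|\Pi_1u\|^2-\|\varphi u\|^2\big|\le C(b_1\delta^{1/2}+b_1^2+p)\le C\eta.$$
Hence $p^{2/3}\nu(a)\le\langle|\Pi|^2-ab\rangle\le\langle S\rangle+C\eta$.

*Step 4: proof of (ii).* Take $\varphi(\xi)=\xi$ and $C_0=0$. Formula (3.8), with $Y=\Pi_1^2$ and then $Y=b$, gives
$$|\langle\Pi_1^3f,f\rangle|\le\|Q_0f\|N(f)+p.\tag{3.13}$$

For a disc of the first kind, use the function in (3.6). It satisfies $\||\Pi|^2f\|\le C\eta^{1/2}$, so $N(f)\le C\eta^{1/2}$ by (3.12). For a disc of the second kind with $\delta\le\eta$, do the same in a disc of radius $L$ on which $0\le b\le2pL$. There $\alpha b\le2\eta$, which suffices.

If $\delta\ge\eta$, choose $u$ as in Step 3. Take a quadratic partition of unity $(\chi_j)$ subordinate to discs of radius $L$. By the IMS formula and (3.11),
$$\sum_j\Big(\eta^{-1}\big\langle(S-p^{2/3}\nu(a))\chi_ju,\chi_ju\big\rangle+b_1^{-2}N(\chi_ju)^2\Big)\le C,$$
and every term is non-negative. So some $f=\chi_ju/\|\chi_ju\|$ has the required energy and satisfies $N(f)\le Cb_1$. It also satisfies $\|Q_0f\|^2\le C\delta$ and $\|\Pi f\|^2\le Cb_1$. By (3.13), the cubic term is $\mathcal O(p)$.

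Since $\|bf\|\le CpL$, the support of $f$ lies within $CL$ of the line $\{b=0\}$. A magnetic translation along this line moves it into $\mathcal D$. ∎

## 4. Spectral analysis of the local operator

### 4.1. Reduction to polynomial coefficients

Put
$$\varrho=\gamma+\beta^{1/2},\qquad\ell=\Lambda^{-1/4},\qquad\eta=\Lambda^{1/2}\varrho^{-2},\qquad L=\varrho\ell=\eta^{-1/2},\qquad T=\eta^{-1/8}.$$
Then $\Lambda\le C\varrho^2$, $\eta\to0$ and $T/\varrho\to0$.

In the coordinates of Section 2.2, choose a gauge with $\tilde A_t=0$. Let $A(y)$ be the Taylor polynomial of degree two of $\beta\tilde A(y,0)$. Let $\omega(y)$ and $U(y)$ be those of degree one of $-\beta\partial_t\tilde A(y,0)$ and $-2\gamma\kappa(y)$. Put $b=\operatorname{curl}A$ and $\mathcal J=D_y+A(y)-t\omega(y)$. Define
$$\mathfrak q(u)=\int\big(|\partial_tu|^2+|\mathcal Ju|^2+U|u|^2\big)dy\,dt-\gamma\int|u(y,0)|^2dy,$$
$$\mathcal N(u)=\int\Big((\Lambda^{-1}+t^2)\big(|(\partial_t+\gamma)u|^2+|\mathcal Ju|^2\big)+(1+\varrho t)^4|u|^2\Big)dy\,dt.$$

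**Lemma 4.1.** *Let $|\lambda+\gamma^2|\le C\Lambda$, and let $u$ be supported in the chart, with $|y|\le C\ell$. There are four functions $u_j$ with $\sum|u_j|^2=|u|^2$ and*
$$(\mathcal Q-\lambda)(u)=\sum_j(\mathfrak q-\lambda)(u_j)+\mathcal O\big(\Lambda^{1/2}\mathcal N(u)\big).$$
*The same holds with $\mathcal Q$ and $\mathfrak q$ exchanged. Each form is taken with its own $L^2$ norm.*

*Proof.* We have $\beta\tilde A=A-t\omega+\mathbf h(y)+\mathbf h'(y,t)$, where
$$|\mathbf h|\le C\beta\ell^3\le C\ell^{-1},\qquad|\nabla\mathbf h|\le C\ell^{-2},\qquad|\mathbf h'|\le C\beta t(t+\ell^2)\le C(1+\varrho t)^2.$$
In particular, replacing $\mathcal J$ by $D_y+\beta\tilde A$ changes $\mathcal N$ by a bounded factor. Multiplication by a bounded function of $y$ with gradient $\mathcal O(\ell^{-1})$ increases $\mathcal N$ by at most a bounded factor.

In (2.4), replace $G$, $j$ and $\gamma\partial_t\log j$ by $I$, $1$ and $U$. Since $t+\ell^2\le2\Lambda^{1/2}(\Lambda^{-1}+t^2)$, this costs $\mathcal O(\Lambda^{1/2}\mathcal N(u))$. Removing $\mathbf h'$ has the same cost, by the Cauchy–Schwarz inequality. Finally, remove $\mathbf h$ by (2.3) with $k=C/\ell$. For the converse, perform these steps in the reverse order. ∎

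We now multiply lengths by $\varrho$, and keep the same letters for the rescaled quantities. The Robin parameter becomes $g=\gamma/\varrho$. The affine functions $\omega$, $b$, $U$ have gradients $\mathcal O(\Lambda/\varrho^3)=\mathcal O(\eta)$. The length $\ell$ becomes $L$, and the error $\Lambda^{1/2}$ becomes $\eta$. By Lemma 2.1, for $|y|\le CL$,
$$W=e(g,(\omega,b))+U+\mathcal O(\eta),\qquad V=\Theta(g,|\omega|)+U+\mathcal O(\eta).$$

In the rest of this section we assume $(g,\omega(0),b(0))\in\mathcal C$. With $m$ and $M$ evaluated at $y=0$, put
$$\mathbf p=\sqrt m\,\nabla b,\qquad\mathbf r=\nabla V(0),\qquad\mathsf p=|\mathbf p|_M,\qquad\mathsf r=|\mathbf r|_M.$$
All functions $u$ below are supported in $\{t\le T\}$. We call $u$ *tame* if $\|u\|=1$ and $\|\langle t\rangle^2u\|+\|t\partial_tu\|+\|t\mathcal Ju\|\le C$.

On $\{|y|\le CL\}$, (2.2) gives $y=\sum\chi_j^2y_j$ with $|y_j|\le CL$ and $|\nabla\chi_j|\le C/L$. Let $\mathfrak q_j$ be the form with $\omega$ and $U$ frozen at $y_j$ and $A$ unchanged. Since $\omega$ and $U$ are affine, (2.1) gives
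$$\mathfrak q(u)=\sum_j\mathfrak q_j(\chi_ju)+\mathcal O(\eta)\|\langle t\rangle u\|^2.\tag{4.1}$$
One can freeze a single coordinate in the same way.

### 4.2. Small normal field

**Proposition 4.2.** *Fix $K$. Assume $|b(0)|\le K\eta^{1/2}$, let $|a|\le1$, and put*
$$V_a(y)=V(0)+\mathbf r\cdot y+a\sqrt m\,b(y)+\mathsf p^{2/3}\nu(a).$$
*For $u$ supported in $\{|y|\le KL\}$,*
$$\mathfrak q(u)\ge\int V_a|u|^2-C\eta\|\langle t\rangle u\|^2.$$
*If $\mathcal D\subset\{|y|\le KL\}$ is adapted to $a$, there is a tame $u$ supported over $\mathcal D$ with $\mathfrak q(u)\le\int V_a|u|^2+C\eta$.*

*Proof.* Suppose first that $\omega=w\mathbf e_1$ is constant and $U=0$. A gauge change gives $\mathcal J=\Pi+(t_0-t)\omega$. The substitution $y_1=\sqrt m\,y_1'$ turns $F(\Pi_1)+\Pi_2^2$ into an operator $\varphi(\Pi_1')^2+\Pi_2^2$ as in Proposition 3.2. Its field is $\sqrt m\,b$, with gradient of length $\mathsf p$. The substitution changes $K$ and $K_0$ by bounded factors.

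Apply (3.3) with $\epsilon=C_1\eta^{1/2}$. On the support, $V_a-\Theta=\mathcal O(\eta^{1/2})$ and $b^2=\mathcal O(\eta)$. So Proposition 3.2(i) handles the component $\pi u$, and the term $c\epsilon$ handles $\pi^\perp u$ when $C_1$ is large. This proves the lower bound.

For the upper bound, take $f$ from Proposition 3.2(ii), written in the variables $y$. Put
$$u=f\phi+(\Pi_1f)\phi_1,\qquad\phi_1=-2R_0\mathsf v\phi.$$
By (3.2),
$$(\mathfrak q-\Theta)(u)=m\|\Pi_1f\|^2+\|\Pi_2f\|^2+2\langle\mathsf v\phi_1,\phi_1\rangle\langle\Pi_1^3f,f\rangle+\|\phi_1\|^2\|\Pi\Pi_1f\|^2.$$
The last two terms are $\mathcal O(\eta)$. So is $\int(V_a-\Theta)|\Pi_1f|^2$. Cutting off at $t=T$ costs $\mathcal O(\eta^\infty)$, and after normalization we obtain a tame function.

In general, the lower bound follows from (4.1). Indeed, $\sum\chi_j^2V(y_j)=V(0)+\mathbf r\cdot y+\mathcal O(\eta)$. Also $m$ and $M$ vary by $\mathcal O(\eta^{1/2})$, which changes the last two terms of $V_a$ by $\mathcal O(\eta)$.

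For the general upper bound, let $\mathfrak q^0,V_a^0$ correspond to the constant coefficients $\omega(0),U(0)$. Let $\mathfrak q^-,V_a^-$ correspond to $\omega(-y),U(-y)$. In both cases $A$ is unchanged. Take the function $u$ constructed for $\mathfrak q^0$. Then
$$\mathfrak q(u)+\mathfrak q^-(u)=2\mathfrak q^0(u)+\mathcal O(\eta),\qquad V_a+V_a^-=2V_a^0.$$
The lower bound for $\mathfrak q^-$ now gives the upper bound for $\mathfrak q$. ∎

### 4.3. Large normal field

**Proposition 4.3.** *There is $K_1$ such that the following holds if $|b(0)|\ge K_1\eta^{1/2}$. For $u$ supported in $\{|y|\le L\}$,*
$$\mathfrak q(u)\ge\Big(\min_{|y|\le3L}W\Big)\|u\|^2-C\eta\|\langle t\rangle u\|^2.$$
*For each $n$, there are $n$ tame functions with disjoint supports in $\{|y|\le2L\}$ and $\mathfrak q(u)\le W(0)+C_n\eta$.*

*Proof.* By complex conjugation, assume $b_0=b(0)>0$. Choose coordinates $y=(s,\tau)$ and a gauge with $A=(0,b_0s+\frac12ps^2)$, where $p=\mathcal O(\eta)$. By (4.1), we may freeze $\tau$ at $\pm2L$ in $\omega$ and $U$. A Fourier transform in $\tau$ then gives forms $\mathfrak k$ in which $D_\tau$ is replaced by $\zeta\in\mathbb R$. We consider them on functions supported in $\{|s|\le3L,\ t\le T\}$. Put
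$$h(s)=\zeta+b_0s+\tfrac12ps^2-(t_0\omega_2)(s).$$
For $K_1$ large, both $h'$ and $b$ lie between $b_0/2$ and $2b_0$ on $[-3L,3L]$.

*Step 1: away from the well.* Freeze also $s$ in $\omega$ and $U$, at the cost $\eta T^2\le\eta^{1/2}$, and apply (3.3). The quantities $\Theta$, $U$, $t_0\omega$ and $\pi$ vary by $\mathcal O(\eta^{1/2})$ in the region. With $\pi$ taken at any of its points, we get
$$\mathfrak k(v)\ge\big(V(0)-C\eta^{1/2}\big)\|v\|^2+c\|\pi^\perp v\|^2+c\int\min(1,h^2)|v|^2.\tag{4.2}$$
Let $W^+$ be the maximum of $e(g,(\omega,b))+U$ on $\{|y|\le3L\}$. Then $W^+\le V(0)+Cb_0$. We claim that
$$\mathfrak k(v)\ge(W^++b_0)\|v\|^2\quad\text{if }|h|\ge\tfrac12b_0\eta^{-1/4}\text{ on }\operatorname{supp}v.\tag{4.3}$$
On such a support $h^2\ge K_1b_0/4$. So (4.3) follows from (4.2) when $b_0$ is below a small constant and $K_1$ is large. For larger $b_0$, the second component of $\mathcal J$ is at least $c\eta^{-1/4}-CT$ in modulus, which tends to infinity.

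If $h$ has no zero in $[-2L,2L]$, then (4.3) applies on $[-L,L]$ and we are done. Otherwise, let $s_0$ be its zero and $x=s-s_0$. Let $b$, $\mathcal K$, $\psi$ and $\pi$ refer to the coefficients at $s_0$, and put $\mathfrak k_*=\mathfrak k-e-U(s_0)$. After a gauge change,
$$\mathcal J=J+\mathbf h,\qquad\mathbf h=\tfrac12px^2\mathbf e_2-xt\,\omega'.$$
It remains to show that $\mathfrak k_*\ge-C\eta$.

*Step 2: coercivity on a hyperplane.* Take $\chi^2+\tilde\chi^2=1$, with $\chi=1$ for $|x|\le\eta^{-1/4}$ and $\chi=0$ for $|x|\ge2\eta^{-1/4}$. The IMS error is $\mathcal O(\eta^{1/2})$. On the support of $\chi v$ we have $|\mathbf h|+|U'x|\le C\eta^{1/2}$, so
$$\mathfrak k_*(\chi v)\ge(1-\eta^{1/2})\langle(\mathcal K-e)\chi v,\chi v\rangle-C\eta^{1/2}\|\chi v\|^2.$$
Assume $\chi v\perp\psi$. Apply the gap of Lemma 3.1 to $\chi v$, and (4.3) to $\tilde\chi v$. For $K_1$ large we get $\mathfrak k_*(v)\ge cb\|v\|^2$. Adding a small multiple of (4.2) gives
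$$\mathfrak k_*(v)\ge c\big(b\|v\|^2+\|\pi^\perp v\|^2\big).\tag{4.4}$$

*Step 3: the quasimode.* We have $\mathfrak k_*(\psi,v)=\langle\mathcal R\psi,v\rangle$, where $\mathcal R=\mathbf h\cdot J+J\cdot\mathbf h+|\mathbf h|^2+U'x$. By Lemma 3.1 and $b^2\ge\eta$,
$$\mathcal R\psi=pb^{-1}X^2J_2\psi+\mathcal O_{L^2}(\eta b^{-1/2}).$$
Together with (3.5), this gives
$$\|\mathcal R\psi\|\le C\eta^{1/2},\qquad\|\pi\mathcal R\psi\|\le C\eta b^{-1/2}\le C(\eta b)^{1/2}.$$
Applying (3.5) to each term of $\mathcal R$ also gives $|\langle\mathcal R\psi,\psi\rangle|\le C\eta$.

Let $\tilde\psi$ be $\psi$ cut off to $\{|x|\le L,\ t\le T\}$. Since $\sqrt b\,L\ge\eta^{-1/4}$, we have $\|\tilde\psi-\psi\|_k=\mathcal O(\eta^\infty)$. For $v$ as in (4.4), it follows that
$$|\mathfrak k_*(\tilde\psi)|\le C\eta,\qquad|\mathfrak k_*(\tilde\psi,v)|\le C\eta^{1/2}\,\mathfrak k_*(v)^{1/2}.\tag{4.5}$$
For $K_1$ large, $\langle\chi\tilde\psi,\psi\rangle\ge\frac12$. So any $u$ can be written as $u=c_u\tilde\psi+v$, with $\chi v\perp\psi$ and $|c_u|\le2\|u\|$. Then (4.5) gives $\mathfrak k_*(u)\ge-C\eta\|u\|^2$.

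*Step 4: upper bound.* Freeze $\tau$ at $0$, and choose $\zeta$ so that $s_0=0$. Normalize the functions $e^{i\zeta\tau}\chi_i(\tau/L)\tilde\psi$, where $\chi_1,\dots,\chi_n\in C_c^\infty(-1,1)$ are real and even, with disjoint supports. The terms of $\mathfrak q$ that are linear in $\tau$ integrate to zero. The quadratic term and the derivative of $\chi_i$ contribute $\mathcal O(\eta)$. We conclude by (4.5). ∎

## 5. Proof of Theorem 1.2

### 5.1. Preliminaries

Under either assumption there is $c_0>0$ such that
$$\min_\Gamma E\le\beta\min_\Gamma|\mathbf B|-2c_0\varrho^2.\tag{5.1}$$
Under (a) this follows from Lemma 2.1. Under (b) we also use the Neumann inequality $e(0,\mathbf b)<|\mathbf b|$ for $\omega\ne0$ [15, 10].

Call $x\in\Gamma$ *low* if $E(x)\le\min E+c_0\varrho^2$. At low points, the rescaled parameters lie in a fixed compact set $\mathcal C$ as in Section 3. The same holds on $Z$, because $\gamma\ge c\varrho$ under (a) and $\min_\Gamma|\mathbf B|>0$ under (b). Moreover $|\mathcal E+\gamma^2|\le C\Lambda$ and
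$$\mathcal E=\min W+\mathcal O(\Lambda^{3/4})=\min E+o(\varrho^2).\tag{5.2}$$

Fix $z\in Z$ and use the rescaled coordinates centered at $z$. By (3.4),
$$W(y)=V(0)+\mathbf r\cdot y+|\mathbf p\cdot y|+\mathcal O(\eta)\qquad(|y|\le CL).\tag{5.3}$$
Let $a\in[-1,1]$ minimize $|\mathbf r+a\mathbf p|_M$, with $a=1$ if $\mathbf p=0$. Put $\mathbf d=\mathbf r+a\mathbf p$. Then
$$|a|\mathsf p\le\mathsf r\le|a|\mathsf p+|\mathbf d|_M,\qquad|\mathbf p\cdot M\mathbf d|=-a\,\mathbf p\cdot M\mathbf d.\tag{5.4}$$
The monotonicity of $\nu$ and (3.7) give
$$\Psi(z)\le\mathsf p^{2/3}\nu(a)\le\Psi(z)+C|\mathbf d|^{2/3}\le\Psi(z)+L|\mathbf d|+C\eta.\tag{5.5}$$

**Lemma 5.1.** *For each $K$ and all $|y|\le KL$, we have $\mathcal E\le W(y)+\Psi(z)+C\eta$ and $\mathcal E\le V_a(y)+C\eta$.*

*Proof.* Within distance $CL$ of $z$, the quantities $\mathsf p$ and $\mathsf r$ vary by $\mathcal O(\eta^{3/2})$. By (3.7), $\Psi=\Psi(z)+\mathcal O(\eta)$ on that part of $Z$. For the first bound, it is therefore enough to find a point $y'$ within $CL$ that lies on $Z$ or at distance at least $L$ from $Z$, and that satisfies $W(y')\le W(y)+C\eta$.

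Suppose, say, that $B_{\mathbf n}(y)>0$. On $\{B_{\mathbf n}\ge0\}$, the function $W$ is affine up to $\mathcal O(\eta)$. Move from $y$ by $2L$ in a direction of steepest descent of this affine function, and stop if $Z$ is met. If the endpoint is at distance less than $L$ from $Z$, replace it by the nearest point of $Z$. Overall the affine function has not increased, and we have found $y'$.

For the second bound, apply the first one at $y_*=-K'L\,M\mathbf d/|\mathbf d|_M$, or at $y_*=0$ if $\mathbf d=0$. By (5.3) and (5.4),
$$W(y_*)=V(0)-K'L|\mathbf d|_M+\mathcal O(\eta).$$
For $K'$ large, this is at most $V(0)+\mathbf d\cdot y+C\eta$. Now use (5.5). ∎

### 5.2. Lower bound

Let $\lambda^c$ be the lowest eigenvalue in a thin fixed collar of $\Gamma$, with a Dirichlet condition on its inner boundary. The IMS formula and the min-max principle give $\lambda_n\ge\min\{\lambda^c,\lambda_n^{\rm Dir}\}-C$. We must show that $\lambda^c\ge\mathcal E-C\Lambda^{1/2}$, and we may assume $\lambda^c\le\mathcal E$.

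By (2.6), (5.1) and (5.2), we have $\mathcal Q\ge\lambda^c+c_0\varrho^2$ on functions in the collar that vanish on $\Gamma$. The normalized ground state $u$ therefore satisfies the Agmon estimate
$$\int e^{c\varrho t}\big(\varrho^2|u|^2+|(D+\beta\mathbf A)u|^2\big)\le C\varrho^2.$$
Cut $u$ off at $t=T/\varrho$. Split it by a quadratic partition of unity on $\Gamma$, subordinate to discs of radius $\ell$ with centers $z_i$ and bounded overlap. The pieces $u_i$ satisfy
$$\sum(\mathcal Q-\lambda^c)(u_i)\le C\Lambda^{1/2},\qquad\sum\|u_i\|^2\ge\tfrac12,\qquad\sum\mathcal N(u_i)\le C.$$
In the last bound, the terms with weight $\Lambda^{-1}$ are controlled by (2.4), and the others by the Agmon estimate. It thus suffices to prove that
$$(\mathcal Q-\mathcal E)(u_i)\ge-C\Lambda^{1/2}\mathcal N(u_i).$$
If $z_i$ is not low, this follows from (2.6) and $\beta|\mathbf B|\ge E$. If $z_i$ is low, Lemma 4.1 reduces it to the bound $(\mathfrak q-\mathcal E)(v)\ge-C\eta\|\langle t\rangle v\|^2$. There are three cases.

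1. Suppose $\operatorname{dist}(z_i,Z)\le2\ell$. Center the coordinates at a nearest point of $Z$, and use Proposition 4.2 and Lemma 5.1.
2. Suppose $\operatorname{dist}(z_i,Z)>2\ell$ and $|b(0)|\le K_1\eta^{1/2}$. Use Proposition 4.2, with $a=\pm1$ the sign of the normal field on the disc. By (3.4), $V_a=W+\mathcal O(\eta)$ there, and $W\ge\mathcal E$ by (1.2).
3. Suppose $|b(0)|\ge K_1\eta^{1/2}$. For $K_1$ large, the disc $\{|y|\le3L\}$ is at distance at least $L$ from $Z$. Use Proposition 4.3.

### 5.3. Upper bound

Clearly $\lambda_n\le\lambda_n^{\rm Dir}$. Center the coordinates at a point $z$ where (1.2) is attained. This point is low, by (5.2). We construct $n$ tame functions with disjoint supports and $\mathfrak q(u)\le\mathcal E+C\eta$.

Suppose first that $\operatorname{dist}(z,Z)\ge\ell$. If $|b(0)|\ge K_1\eta^{1/2}$, use Proposition 4.3. Otherwise, let $a=\pm1$ be the sign of the normal field, so that $ab\ge-C\eta$ on $\{|y|<L\}$. Apply Proposition 4.2 to $n$ disjoint discs in a half of this disc where $V_a\le V_a(0)=W(z)+\mathcal O(\eta)$.

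Suppose next that $z\in Z$, and take $a$ and $\mathbf d$ as in (5.4).

- If $|a|=1$, the sector $\{a\mathbf p\cdot y\ge0,\ \mathbf d\cdot y\le0\}$ has opening bounded below, by (5.4). It contains $n$ disjoint adapted discs, and $V_a\le V(0)$ on them.
- If $|a|<1$, the vector $M\mathbf d$ is parallel to the line $\{b=0\}$. Choose $n$ disjoint adapted discs centered on this line, within $C_nL$ of the origin, on which $\mathbf d\cdot y\le-L|\mathbf d|$. By (5.5), $V_a\le V(0)+\Psi(z)+C\eta$ on them.

In both cases Proposition 4.2 provides the functions.

In the original units, tameness and the energy bound give $\mathcal N(u)\le C\|u\|^2$. By Lemma 4.1, the support of each $u$ carries a function whose Rayleigh quotient for $\mathcal Q$ is at most $\mathcal E+C\Lambda^{1/2}$. Hence $\lambda_n\le\mathcal E+C_n\Lambda^{1/2}$.

### 5.4. The interior energy

Assume that $\mathbf B$ does not vanish, and let $\Pi=D+\beta\mathbf A$. Multiply $i\,\Pi\times\Pi=\beta\mathbf B$ by $\mathbf B/|\mathbf B|$ and integrate by parts. For $u\in H_0^1(\Omega)$ this gives
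$$\beta\int|\mathbf B||u|^2\le\|\Pi u\|^2+C\|\Pi u\|\|u\|.$$
So $\lambda_n^{\rm Dir}\ge\beta\min|\mathbf B|-C\Lambda^{1/2}$. If $\min_{\overline\Omega}|\mathbf B|$ is attained on $\Gamma$, then by (5.1) and (5.2) both versions of the minimum in the theorem equal $\mathcal E$.

Otherwise, let $B_0=\min|\mathbf B|$ be attained at an interior point, and assume $\beta$ large. We use quasimodes as in [9]. By Darboux's theorem there are coordinates $y$, orthonormal at that point, in which the field is $B_0\,dy_1\wedge dy_2$. In the symmetric gauge, take
$$\chi_0(y_1,y_2)\,\chi_i(\beta^{1/4}y_3)\,e^{-\beta B_0(y_1^2+y_2^2)/4},\qquad i=1,\dots,n.$$
Here all cutoffs are even, $\chi_0=1$ near $0$, and $\chi_1,\dots,\chi_n$ have disjoint supports. The linear terms of the metric cancel by parity, and the remaining terms cost $\mathcal O(\beta^{1/2})$. Thus $\lambda_n^{\rm Dir}\le\beta B_0+C_n\Lambda^{1/2}$, which is also trivially true for bounded $\beta$. Theorem 1.2 is proved. ∎

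### 5.5. Proof of Corollary 1.4

Let $\varepsilon=\beta/\gamma^2\to0$. By (3.1) and (3.4),
$$W+\gamma^2=(1+\mathcal O(\varepsilon))\,\beta|B_{\mathbf n}|+(1+\mathcal O(\varepsilon^2))\,\frac{\beta^2}{4\gamma^2}|\mathbf B\times\mathbf n|^2-2\gamma\kappa.\tag{5.6}$$
Lemma 5.1 gives $0\le\mathcal E-\min W\le C(\beta^{2/3}+\Lambda^{1/2})$. This proves (i).

Let $\sigma=1$. Put $W_0=|B_{\mathbf n}|-2\kappa$, and let $\Psi_0$ be the continuous function minimized over $S$ in (ii). Then $W=-\gamma^2+\gamma W_0+\mathcal O(1)$, and $\Psi=\gamma^{2/3}\Psi_0+\mathcal O(1)$ on $Z$. Testing (1.2) at the points of $S$ gives the upper bound.

The lower bound is clear if $\min_S\Psi_0=0$. Otherwise $|\nabla B_{\mathbf n}|>2|\nabla\kappa|$ on $S$. Then $S\subset Z$ and $W_0\ge\min W_0+c\operatorname{dist}(\cdot,Z)$. The second minimum in (1.2) therefore exceeds $\min W$ by $c\gamma^{3/4}$ and can be discarded. The minimizers of the first one accumulate on $S$, which proves (ii).

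Let $1<\sigma<2$. Then $\mathsf r=o(\beta)$, so (3.7) gives
$$\Psi=\beta^{2/3}\big(\nu_0|\nabla B_{\mathbf n}|^{2/3}+o(1)\big).$$
With (5.6), this shows that $\min_Z(V+\Psi)$ has the expansions (iii)–(v). If (1.2) is attained at a point $x\notin Z$, then (5.6) forces $B_{\mathbf n}(x)\to0$. Such points accumulate on $Z$, which proves (iii) and (v).

For $\sigma=\frac32$, such a point satisfies $|B_{\mathbf n}(x)|\le C\beta^{-1/3}$ and $\operatorname{dist}(x,Z)\ge c\beta^{-1/4}$. So $\nabla B_{\mathbf n}$ vanishes at every accumulation point, and (iv) follows as well. ∎

## Appendix A. The unit ball

### A.1. Uniform field: proof of Theorem 1.5

We first show that
$$e(\gamma,\mathbf b)\ge\Theta(\gamma,\beta)+c|b|\qquad\text{if }|\mathbf b|=\beta.\tag{A.1}$$
The Feynman–Hellmann formula gives $\partial_w\Theta=2\|\mathsf v\phi\|^2/w$. The form of $H(\xi_0)-\Theta$ takes the value $w^2$ at $\mathsf v\phi$. By (3.2) and the Cauchy–Schwarz inequality, $\|\mathsf v\phi\|^4\le w^2(1-m)/4$. The function $m$ is positive, continuous and scale invariant, so $\partial_w\Theta\le k$ for some constant $k<1$.

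As in the Neumann case [15, 10], split the potential of $D_t^2+D_x^2+(bx-wt)^2$ with weights $\cos^2\vartheta$ and $\sin^2\vartheta$. This gives $e\ge\Theta(\gamma,w\cos\vartheta)+|b|\sin\vartheta$. Optimizing in $\vartheta$,
$$e\ge\Theta(\gamma,\beta)-k\beta+\sqrt{k^2w^2+b^2}\ge\Theta(\gamma,\beta)+cb^2/\beta.$$
On the other hand, (3.4) and scaling give $e\ge\Theta(\gamma,\beta)+c|b|-Cb^2/\beta$ for $|b|\le\beta/2$. These two bounds imply (A.1).

For the ball, $Z$ is the equator. There $V=\Theta(\gamma,\beta)-2\gamma$ and $\mathsf r=0$, and $\nabla B_{\mathbf n}$ is a unit vector parallel to $\mathbf B$. Hence $\Psi=\nu_0m^{1/3}\beta^{2/3}$. By (A.1), the second minimum in (1.2) is at least $\Theta(\gamma,\beta)-2\gamma+c\beta\ell$. Since $\Psi\le c\beta\ell+C\ell^{-2}$, Theorem 1.2 gives the result. ∎

In particular, the exponent $\frac23$ in Theorem 1.1 is optimal.

### A.2. Sharpness of Theorem 1.2

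For $\sigma\le1$, take $\mathbf A=0$ and a domain whose mean curvature has a unique non-degenerate maximum. Then $\lambda_1-\mathcal E\sim c\gamma^{1/2}$ with $c>0$, by [18].

For the other examples we use a theorem of Shen [19, Theorem 1.1]. On a bounded Lipschitz domain in dimension at least two, if a smooth field vanishes to order at most $k$, then the lowest Neumann eigenvalue is at least $c\beta^{2/(k+2)}$ for large $\beta$.

Let $1\le\sigma\le2$, and take the unit ball with $\mathbf B=(x_2,x_1,0)$. At the poles both $\mathbf B$ and $\nabla B_{\mathbf n}$ vanish, so $\mathcal E=-\gamma^2-2\gamma$. The function $B_{\mathbf n}=2x_1x_2$ vanishes to order at most two on $\Gamma$. Apply Shen's theorem to the two hemispheres, in stereographic coordinates. By homogeneity of $\mathbf B$, the tangential energy on each sphere of radius between $\frac12$ and $1$ is at least $c\beta^{1/2}$.

The radial Robin energy is $-k^2$ with $k\coth k=\gamma+1$, so it is at least $-(\gamma+1)^2$. A radial IMS partition now gives
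$$\lambda_1\ge\mathcal E+c\beta^{1/2}-C.$$

Finally, take the unit ball with $\gamma=0$ and $\mathbf B=(-x_2,x_1,0)$. Neither (a) nor (b) holds. Here $B_{\mathbf n}\equiv0$ and $\mathbf B$ vanishes at the poles, so (1.2) gives $\mathcal E=0$. But $\mathbf B$ vanishes only to first order, so $\lambda_1\ge c\beta^{2/3}$. The assumption in Theorem 1.2 therefore cannot be dropped.

## References

[1] M. Aafarani, K. Abou Alfa, F. Hérau, N. Raymond, *Spectral asymptotics of the Neumann Laplacian with variable magnetic field on a smooth bounded domain in three dimensions*, Anal. PDE 18 (2025), 1897–1920.

[2] V. Bonnaillie-Noël, M. Dauge, N. Popoff, *Ground state energy of the magnetic Laplacian on corner domains*, arXiv:1403.7043.

[3] V. Bonnaillie-Noël, M. Dauge, N. Popoff, N. Raymond, *Discrete spectrum of a model Schrödinger operator on the half-plane with Neumann conditions*, Z. Angew. Math. Phys. 63 (2012).

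[4] H. D. Cornean, R. Purice, *Spectral edge regularity of magnetic Hamiltonians*, arXiv:1406.6624.

[5] R. Fahs, *Magnetic perturbations of the Robin Laplacian in the strong coupling limit*, arXiv:2111.01416.

[6] R. Fahs, L. Le Treust, N. Raymond, S. Vũ Ngọc, *Boundary states of the Robin magnetic Laplacian*, Doc. Math. 29 (2024), 1157–1200.

[7] B. Helffer, A. Kachmar, *Helical magnetic fields and semi-classical asymptotics of the lowest eigenvalue*, arXiv:2204.09880.

[8] B. Helffer, A. Kachmar, N. Raymond, *Magnetic confinement for the 3D Robin Laplacian*, arXiv:2005.03845.

[9] B. Helffer, Y. A. Kordyukov, *Eigenvalue estimates for a three-dimensional magnetic Schrödinger operator*, arXiv:1203.4021.

[10] B. Helffer, A. Morame, *Magnetic bottles for the Neumann problem: curvature effects in the case of dimension 3 (general case)*, Ann. Sci. École Norm. Sup. 37 (2004).

[11] F. Hérau, N. Raymond, *Semiclassical spectral gaps of the 3D Neumann Laplacian with constant magnetic field*, arXiv:2203.06048.

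[12] A. Kachmar, *On the ground state energy for a magnetic Schrödinger operator and the effect of the De Gennes boundary condition*, arXiv:math-ph/0601057.

[13] A. Kachmar, *Diamagnetism versus Robin condition and concentration of ground states*, arXiv:1507.08016.

[14] E. H. Lieb, *On the lowest eigenvalue of the Laplacian for the intersection of two domains*, Invent. Math. 74 (1983).

[15] K. Lu, X.-B. Pan, *Surface nucleation of superconductivity in 3-dimensions*, J. Differential Equations 168 (2000).

[16] G. Miranda, *Non-monotonicity for the 3D magnetic Robin Laplacian*, arXiv:2202.01001.

[17] R. Montgomery, *Hearing the zero locus of a magnetic field*, Comm. Math. Phys. 168 (1995).

[18] K. Pankrashkin, N. Popoff, *An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter*, arXiv:1502.00877.

[19] Z. Shen, *The magnetic Laplacian with a higher-order vanishing magnetic field in a bounded domain*, arXiv:2505.03690.
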